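# Cross curvature flow beyond homogeneity: convergence to Nil and Sol, and a sharp stability threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

On a Riemannian three-manifold with principal sectional curvatures $K_1,K_2,K_3$, the cross curvature tensor is $h=\operatorname{diag}(K_2K_3,K_3K_1,K_1K_2)$ [CH]. The flows $\pm$XCF are $\partial_tg=\pm2h$, and we mean $-$XCF unless stated otherwise. A *soliton* satisfies $-2h=L_Xg+\alpha g$ for some smooth vector field $X$ and constant $\alpha$.

A maximal solution on $[0,T)$ is Type I if $T<\infty$ and $|\mathrm{Rm}|\le C(T-t)^{-1/2}$. If $T=\infty$, it is Type III when $|\mathrm{Rm}|\le Ct^{-1/2}$ and Type IIb otherwise.

### Known results

Using the ODE asymptotics of Cao, Ni and Saloff-Coste [CNS], Glickenstein [G] found the rescaled limits of compact **locally homogeneous** solutions:

- Nil-manifolds collapse to a point, with the Nil soliton as local model.
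- Sol-manifolds converge to noncollapsed, noncompact quotients of the Sol soliton. The singularity is Type I, as computed in [G, §4.2.2] (the final theorem there misprints it as IIa).
- $\widetilde{\mathrm{Isom}}(\mathbb E^2)$-manifolds collapse to a point.
- $\widetilde{SL}(2,\mathbb R)$ converges to $\mathbb H^2\times\mathbb R$ or Sol, and "does not seem to admit a soliton metric".

The flow $+$XCF on unimodular groups was treated in [CS, CGS]. Wears [W] classified the *algebraic* solitons on *unimodular* groups.

Without homogeneity, short-time existence is known when the sectional curvature has a sign [CH, Bu], and hyperbolic metrics are stable [KY]. Symmetric solutions have been studied on negatively curved solid tori [DKY], and on square torus bundles and sphere bundles [MC]. None of these results covers perturbations of Glickenstein's solutions, whose curvatures have mixed signs.

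### New results

For $\Phi\in SL(2,\mathbb Z)$ and a fixed $y_0\in\mathbb R^2$, let $M_\Phi$ be the quotient of $\mathbb R\times(\mathbb R^2/\mathbb Z^2)$ by $(x,y)\mapsto(x+1,\Phi y+y_0)$. Let $\mathcal S_\Phi$ be the set of smooth metrics
$$g=\varphi(x)^2dx^2+G_{ij}(x)\,dy^idy^j$$
on $M_\Phi$ for which the planes tangent to the fibres have positive sectional curvature $K$. In the $C^\infty$ topology, $\mathcal S_\Phi$ is an open subset of a Fréchet space.

The class contains the *standard metrics*: lattice quotients of nonflat left-invariant metrics on Nil, Sol and $\widetilde{\mathrm{Isom}}(\mathbb E^2)$, fibred by the orbits of a normal subgroup $\mathbb R^2$. We call a solution *asymptotically homogeneous* if the normalized second fundamental form of its fibres becomes constant along the base. The precise definition is in §2.

**Theorem A.** Every $g_0\in\mathcal S_\Phi$ is the initial value of a unique maximal solution in $\mathcal S_\Phi$. Let $\mathcal A_\Phi$ be the set of $g_0$ whose solution is asymptotically homogeneous. It contains the standard metrics.

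1. If $\Phi$ has infinite order and $|\operatorname{tr}\Phi|\le85$, then $\mathcal A_\Phi$ is **open**, and for $g_0\in\mathcal A_\Phi$ the following holds.
   - If $|\operatorname{tr}\Phi|=2$, the solution is Type III and $K\sim(28t)^{-1/2}$. As $\rho\to\infty$, the flows $\rho^{-1/2}g(\rho t)$ converge smoothly on the universal cover to the Nil soliton, and $M_\Phi$ collapses to a point.
   - If $|\operatorname{tr}\Phi|\ge3$, the solution is Type I and $K\sim\frac12(T-t)^{-1/2}$. As $\rho\to0$, the flows $\rho^{-1/2}g(T-\rho t)$ converge smoothly on the universal cover to the Sol soliton. The limits of $M_\Phi$ are noncollapsed and noncompact.
2. If $|\operatorname{tr}\Phi|\ge86$, or if $\Phi$ has finite order, then $\mathcal A_\Phi$ is **meagre**.

The convergence in (1) holds for any choice of base points.

The next theorem has no smallness assumption. For $|\operatorname{tr}\Phi|\ge3$, let $\mathcal D_\Phi\subset\mathcal S_\Phi$ consist of the metrics with $G$ diagonal in an eigenbasis of $\Phi$. A *blow-up limit* is a smooth pointed limit of $(M_\Phi,(T-t_i)^{-1/2}g(t_i))$ with $t_i\to T$.

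**Theorem B.** Let $g_0\in\mathcal D_\Phi$ be arbitrary.

1. The solution is Type I, with $K\asymp(T-t)^{-1/2}$ everywhere. Every blow-up sequence is noncollapsed and subconverges to a noncompact limit.
2. If $|\operatorname{tr}\Phi|\le9$, then $g_0\in\mathcal A_\Phi$, so the solution converges to the Sol soliton.
3. If $|\operatorname{tr}\Phi|\ge86$, then for $g_0$ outside a meagre subset of $\mathcal D_\Phi$, some blow-up limit is **not locally homogeneous**.

This differs from Ricci flow, where torus-invariant metrics converge to the Sol soliton for every hyperbolic $\Phi$ [LS].

Finally, we complete the homogeneous picture. For a constant matrix
$$A=\begin{pmatrix}\lambda&w\\-w&-\mu\end{pmatrix},$$
let $g_A=ds^2+|e^{sA}dy|^2$ on $\mathbb R^3$. The simply connected non-unimodular metric Lie groups are the $g_A$ with $\operatorname{tr}A\ne0$, and $D=4\det A/(\operatorname{tr}A)^2$ is Milnor's invariant [Mi].

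**Theorem C.** The simply connected homogeneous solitons are exactly:

- (i) round $S^3$, $S^2\times\mathbb R$, and Nil;
- (ii) $g_A$ with $w=0$, which includes $\mathbb R^3$, $\mathbb H^3$, $\mathbb H^2\times\mathbb R$ and Sol;
- (iii) $g_A$ with $\mu=0$ and $\lambda w\neq0$.

No left-invariant metric on $\widetilde{SL}(2,\mathbb R)$ is a soliton. Every non-unimodular solution that is not a soliton converges after rescaling as follows, where $K=\lambda\mu$.

| Flow | Case | Type | Limit |
|---|---|---|---|
| $-$XCF | $D>0$ | III | (iii), same $D$ |
| $-$XCF | $D=0$ | IIb | $\mathbb H^2\times\mathbb R$ |
| $-$XCF | $D<0$ | I | (ii), same $D$ |
| $+$XCF | $K>0$ | I | Nil |
| $+$XCF | $K<0$, $D\ge1$ | III | $\mathbb H^3$ |
| $+$XCF | $K<0$, $D<1$ | III | (ii), same $D$ |

The bound 85 is sharp. We do not know whether B(2) holds for traces 10 to 85, and we do not treat inhomogeneous perturbations of $\widetilde{SL}(2,\mathbb R)$.

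## 2. Reduction to a parabolic system

### Structure equations

Let $ds=\varphi\,dx$, and let $L=\frac12G^{-1}G_s$ be the shape operator of the flat fibres. The Gauss equation gives $K=-\det L$. So $L$ has eigenvalues $\lambda>0>-\mu$, and $K=\lambda\mu$. Put $b=(\lambda+\mu)/2$.

Take an orthonormal eigenframe $e_1,e_2$ and write $\nabla_se_1=we_2$. The functions $\lambda,\mu,w$ are periodic. The matrix $E$ of the dual coframe satisfies
$$G=E^TE,\qquad E_s=AE,\qquad E(x+1)\Phi=\pm E(x),\tag{1}$$
with $A$ as above, now variable. Set
$$Z=\nabla_sL+L^2=\begin{pmatrix}z_1&2bw\\2bw&z_2\end{pmatrix},\qquad z_1=\lambda_s+\lambda^2,\quad z_2=-\mu_s+\mu^2 .$$
The Riccati equation gives $R(\cdot,\partial_s)\partial_s=-Z$. By the Codazzi equation, $\partial_s$ is a Ricci eigenvector. Hence $h=(\det Z)\oplus(-KZ)$, and the flow is
$$(ds)_t=-\det Z\,ds,\qquad E_t=\Theta E,\qquad \Theta=KZ+\omega J,\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{2}$$
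Here $\omega$ accounts for the rotation of the eigenframe in time.

The compatibility condition for (1) and (2) is $(A\,ds)_t=(\Theta_s+[\Theta,A])\,ds$. Its four entries give $2b\omega=(2Kbw)_s+Kw(z_1-z_2)$ and
$$\begin{aligned}
(\lambda\,ds)_t&=[(Kz_1)_s-4Kbw^2]\,ds,\\
(\mu\,ds)_t&=[-(Kz_2)_s-4Kbw^2]\,ds,\\
(w\,ds)_t&=[\omega_s-4Kb^2w]\,ds.
\end{aligned}\tag{3}$$

### The profile

Write $\langle f\rangle$ for the mean over $\mathbb R/\mathbb Z$, and $\partial^{-1}f$ for the mean-zero primitive of $f-\langle f\rangle$. Reparametrize the base, fixing $x=0$, so that $b\,ds=\ell\,dx$ with $\ell$ constant. Write
$$b=\beta e^v,\qquad \lambda=b(1+\eta),\qquad \mu=b(1-\eta),\qquad w\,ds=k\,dx,\qquad k=\kappa+\vartheta_x,$$
where $\beta,\kappa$ are constants and $\langle v\rangle=\langle\vartheta\rangle=0$. Since $(\log|\det E|)_x=2\ell\eta$ and $\det\Phi=1$, we also have $\langle\eta\rangle=0$.

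The *profile* of $g$ is the scale-invariant datum
$$U=(u,\kappa,\ell),\qquad u=(v,\eta,\vartheta).$$
Standard metrics have $u=0$. A solution is **asymptotically homogeneous** if $u\to0$ in $C^\infty$ as $t\to T$.

Equation (1) becomes $E_x=(\ell\operatorname{diag}(1+\eta,\eta-1)+kJ)E$. Its monodromy over $[0,1]$ is a smooth function of $U$ and satisfies
$$\mathcal H(U)=\pm E(0)\Phi^{-1}E(0)^{-1}.\tag{4}$$

Define a new time by $d\tau=\beta^4\ell^{-2}dt$, and put
$$a=e^{4v}(1-\eta^2),\qquad \zeta_+=\eta_x+\eta v_x+\ell(1+\eta^2),\qquad \zeta_-=v_x+2\ell\eta .$$
Then $(z_1\pm z_2)/2=b^2\zeta_\pm/\ell$, and (2), (3) give
$$\begin{aligned}
(b\,ds)_\tau&=\ell[(a\zeta_-)_x-4ak^2]\,dx,&(b\eta\,ds)_\tau&=\ell(a\zeta_+)_x\,dx,\\
(w\,ds)_\tau&=[((ak)_x+ak\zeta_-)_x-4\ell^2ak]\,dx,&(ds)_\tau&=-e^{4v}(\zeta_+^2-\zeta_-^2-4k^2)\,ds.
\end{aligned}$$
To preserve $b\,ds=\ell\,dx$, add the Lie derivative along $X\partial_x$, where
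$$X=Y-a\zeta_-,\qquad Y=4\partial^{-1}(ak^2).$$
The result is
$$\begin{aligned}
\ell_\tau&=-4\langle ak^2\rangle\ell,\\
\eta_\tau&=(a\eta_x+\ell a(1-\eta^2)+Y\eta)_x+4\langle ak^2\rangle\eta,\\
k_\tau&=((ak)_x+Yk)_x-4\ell^2ak,\\
v_\tau&=W-\langle W\rangle,\qquad(\log\beta)_\tau=\langle W\rangle,
\end{aligned}\tag{5}$$
where
$$W=(a\zeta_-)_x+Xv_x+e^{4v}(\zeta_+^2-\zeta_-^2-4k^2)-4ak^2 .$$

Averaging the $k$-equation and integrating it once gives equations for $\kappa$ and $\vartheta$. Regarding $\kappa,\ell$ as constant functions, we obtain an autonomous system
$$U_\tau=\mathcal F(U)=(aU_x)_x+\mathcal R(U).\tag{6}$$
The term $\mathcal R$ is built from smooth functions of $(U,U_x)$ and the operators $\langle\cdot\rangle$ and $\partial^{-1}$. In particular, **the system is regular at $\ell=0$**. The set $u=0$ is invariant, and on it
$$\ell_\tau=-4\kappa^2\ell,\qquad\kappa_\tau=-4\ell^2\kappa,\qquad W=\ell^2-8\kappa^2.\tag{7}$$

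We write $\|\cdot\|_j$ for the $H^j$ norm.

**Lemma 1.** For smooth data with $|\eta|<1$, system (6) has a unique maximal smooth solution, which depends smoothly on the data on compact time intervals. As long as $\|U\|_2\le C$ and $|\eta|\le\eta_0<1$, the solution continues and satisfies
$$\tfrac{d}{d\tau}\|u\|_j^2\le-\|u\|_j^2+C_j\|u\|_0^2\qquad(j\ge2).\tag{8}$$
The flow has unique maximal solutions in $\mathcal S_\Phi$, and their profiles are maximal solutions of (6).

*Proof.* For $j\geq 2$, the maps $U\mapsto\partial_xa\partial_x\in\mathcal L(H^{j+1},H^{j-1})$ and $U\mapsto\mathcal R(U)\in H^{j-1}$ are smooth on $H^j$. The operator is uniformly elliptic, so it has maximal $L^2$ regularity. Under these hypotheses, the quasilinear theory of [PS, Chapter 5] gives existence, uniqueness and smooth dependence in $H^j$, and continuation while the solution stays in a compact subset of $\{|\eta|<1\}\subset H^j$.

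Under the stated bounds, $U$ is bounded in $C^1$. The $u$-component of $\mathcal R$ vanishes at $u=0$. The Moser product and commutator inequalities therefore give
$$\tfrac d{d\tau}\|u\|_j^2\le-C^{-1}\|u\|_{j+1}^2+C_j\|u\|_j^2 .$$
Interpolation yields (8), which gives the continuation statement.

Given a solution of (6), recover $\beta$ and $t$ by integration. Recover $E$ from (1) and (2), with the Lie derivative added; (5) is exactly their compatibility condition. The relation $E(x+1)\Phi=\pm E(x)$ persists because the coefficients are periodic. Undoing the flow of $X$ gives a solution in $\mathcal S_\Phi$. Conversely, every solution in $\mathcal S_\Phi$ can be put in this gauge, with $\langle Y\rangle=0$ fixing the rotation of the base. This gives uniqueness. ∎

For $\Phi$ of infinite order, define $c\ge0$ by $2\cosh c=|\operatorname{tr}\Phi|$.

**Lemma 2.** For an asymptotically homogeneous solution, $\tau\to\infty$ and $U\to U_*=(0,\kappa_*,\ell_*)$.

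- If $\Phi$ has infinite order, then $(\kappa_*,\ell_*)=(0,c)$.
- If $\Phi$ has finite order, then $\ell_*=0$, $2\cos\kappa_*\in\mathbb Z$ and $|\kappa_*|\ge\pi/3$. If $\Phi=\pm I$, then $|\kappa_*|\ge\pi$.

*Proof.* By (5), $\ell$ is nonincreasing. Kato's inequality for the $k$-equation gives
$$\tfrac d{d\tau}\langle|k|\rangle\le-4\ell^2\langle a|k|\rangle\le-|\kappa_\tau|.$$
So $\ell$ and $\kappa$ converge. By Lemma 1, $\tau\to\infty$. The limit is then an equilibrium, so $\kappa_*\ell_*=0$ by (7). There are three cases.

If $\ell_*>0$, then (4) gives $2\cosh\ell_*=|\operatorname{tr}\Phi|$.

If $\ell_*=0\ne\kappa_*$, then $\ell$ decays exponentially. Since $G_\tau=O(\ell)G$ as quadratic forms, $E(0)$ stays in a compact subset of $GL(2,\mathbb R)$. By (4), $\pm\Phi^{-1}$ is conjugate to the rotation $e^{\kappa_*J}$. So $\Phi$ has finite order, and the assertions about $\kappa_*$ follow.

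If $\ell_*=\kappa_*=0$, then $\operatorname{tr}\mathcal H=2$. Replacing $E$ by $e^{-\vartheta J}E$ shows that $\mathcal H$ is conjugate to
$$I+\ell\operatorname{diag}(1,-1)+\kappa J+o(\ell+|\kappa|).$$
At late times this differs from $I$, because $\ell>0$. So $\Phi$ has infinite order and $c=0$. ∎

### The linearization

At an equilibrium $(0,\kappa,\ell)$, the operator $\Lambda=D\mathcal F$ preserves Fourier modes. With $\hat k=\vartheta_x$, its nonconstant part is
$$\begin{aligned}
v_\tau&=v_{xx}+4\ell\eta_x+(4\ell^2-32\kappa^2)v-16\kappa\hat k,\\
\eta_\tau&=\eta_{xx}+4\ell v_x+4\kappa^2\eta,\\
\hat k_\tau&=\hat k_{xx}+4\kappa v_{xx}+16\kappa(\kappa^2-\ell^2)v+(8\kappa^2-4\ell^2)\hat k .
\end{aligned}$$
On the mode $e^{inx}$, $n\in2\pi\mathbb Z\setminus\{0\}$, its matrix in the variables $(v,\eta,\vartheta)$ is $\Lambda_n=-n^2I+O(|n|)$.

At $(\kappa,\ell)=(0,c)$ the eigenvalues are
$$-n^2-4c^2,\qquad 2c^2-n^2\pm2c\sqrt{c^2-4n^2}.\tag{9}$$
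If $c<\sqrt2\pi$, all have negative real part. If $c>\sqrt2\pi$, the modes $n=\pm2\pi$ give at least two real unstable dimensions in the variables $(v,\eta)$. The threshold in Theorem A comes from
$$2\cosh(\sqrt2\,\pi)=85.03\ldots$$

At $(\kappa,0)$, the $(v,\hat k)$ block is real with determinant
$$n^2(n^2-40\kappa^2).\tag{10}$$
So the mode $n=2\pi m$ is unstable whenever $0<|m|<\sqrt{10}\,|\kappa|/\pi$. Since $\sqrt{10}>3$, the real unstable dimension is at least $2$ when $|\kappa|\ge\pi/3$, and at least $6$ when $|\kappa|\ge\pi$.

### From profiles to metrics

At a chosen point and time, use arclength $s$ and linear coordinates $y$ in which $E=I$ there. The linear ODEs (1) and (2) recover the metric from $\lambda,\mu,w$. This has two consequences.

**(G1)** If the rescaled functions $\lambda,\mu,w$ and all their $s$-derivatives are uniformly bounded, the rescaled metrics are smoothly precompact on the universal cover. If these functions converge, the metrics converge.

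**(G2)** Suppose also that the rescaled base length is bounded below, and that the shortest lattice vector of the fibres tends uniformly to infinity. Then every nontrivial deck transformation moves every point by a definite distance. So the injectivity radius of $M_\Phi$ is bounded below and smooth pointed limits exist along subsequences. The volume tends to infinity, so these limits are noncompact.

## 3. Stability: proof of Theorem A(1)

Let $c<\sqrt2\pi$ and $U_*=(0,0,c)$. Below, $\gamma>0$ may decrease from line to line.

By (9), each $\Lambda_n$ has a positive definite Hermitian Lyapunov form. For large $|n|$ the standard form will do. Summing these forms with weight $n^4$ gives an equivalent inner product on mean-zero $H^2$ such that
$$(\Lambda u,u)\le-c_0\|u\|_3^2,\qquad|(f,u)|\le C\|f\|_1\|u\|_3.$$
The $u$-component of $\mathcal F$ vanishes at $u=0$ for all $\kappa,\ell$. So near $U_*$, (6) gives
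$$\|u_\tau-\Lambda u\|_1\le C\|U-U_*\|_2\|u\|_3.$$

Fix a small $\varepsilon$ and suppose $\|U(0)-U_*\|_2\le\delta$. While $\|U-U_*\|_2\le\varepsilon$, these estimates give $\|u\|_2\le C\delta e^{-\gamma\tau}$. Put $\Delta=\ell^2-\kappa^2$. By (7),
$$\kappa_\tau=-4\ell^2\kappa+O(\|u\|_2),\qquad\Delta_\tau=O(\|u\|_2).\tag{11}$$
Hence $|\kappa|\le C\delta$ and $|\ell^2-c^2|\le C\delta$. For small $\delta$ the solution therefore never leaves the $\varepsilon$-ball. By (8), $u$ decays exponentially in every $H^j$.

By Lemma 2, every solution starting in $\mathcal A_\Phi$ enters the open $\delta$-ball. Continuous dependence now shows that $\mathcal A_\Phi$ is open.

To identify the limit, use (4):
$$2\cosh c=\operatorname{tr}\mathcal H=2\cosh\sqrt\Delta+O(\|u\|_2).$$
The entire function $\Delta\mapsto\cosh\sqrt\Delta$ has positive derivative at $c^2$. Therefore
$$\Delta=c^2+O(e^{-\gamma\tau}).\tag{12}$$
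We also have
$$(\beta^{-4})_t=-4\ell^{-2}\langle W\rangle,\qquad\langle W\rangle=\ell^2-8\kappa^2+O(e^{-\gamma\tau}).\tag{13}$$

**Sol ($c>0$).** By (11) and (12), $\kappa\to0$ and $\ell\to c$. Thus $\beta$ grows exponentially in $\tau$, and $T<\infty$. By (13), $\beta^{-4}\sim4(T-t)$.

Moreover $(\lambda,\mu,w)/\beta\to(1,1,0)$, and all rescaled derivatives tend to zero. By (G1), the rescaled flows converge to the Sol soliton.

Finally, $KZ=\beta^4(I+o(1))$, so by (2) all fibre lengths eventually increase. In the metric $\beta^2g$ the lattice vectors therefore become arbitrarily long, while the base length tends to $c$. Now (G2) applies.

**Nil ($c=0$).** By (5) and (12),
$$(\ell^{-2})_\tau=8+O(e^{-\gamma\tau})\ell^{-2}.$$
So $\ell^{-2}\sim8\tau$, and (12) gives $\kappa/\ell\to\pm1$. Then $\beta$ eventually decreases, and $T=\int\ell^2\beta^{-4}d\tau=\infty$. By (13), $\beta^{-4}\sim28t$.

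We have $\partial_s=(b/\ell)\partial_x$, and $u$ decays faster than every power of $\ell$. Hence $(\lambda,\mu,w)/\beta\to(1,1,\pm1)$, and all rescaled derivatives tend to zero. The limiting matrix $A$ is nilpotent, so (G1) gives convergence to the Nil soliton.

The eigenvalues of $\beta^{-4}KZ$ tend to $3$ and $-1$. By (2), the fibres have diameter at most $t^{3/28+o(1)}=o(t^{1/4})$. The base has length asymptotic to $\ell/\beta=o(t^{1/4})$. So $\operatorname{diam}(M_\Phi,t^{-1/2}g(t))\to0$. ∎

## 4. Generic instability: proof of Theorem A(2)

We combine an invariant cone with backward uniqueness, a classical strategy (compare [He, §6.1]). The perturbations must also preserve the monodromy $\Phi$.

Lemma 2 allows only countably many limits $U_*$. Fix one, and let $d$ be its real unstable dimension. By (9) and (10), $d\ge2$, and $d\ge6$ if $\Phi=\pm I$.

**Step 1: a cone.** Choose $\gamma>0$ smaller than all positive real parts of eigenvalues of $\Lambda$. On each Fourier block of $\Lambda-\gamma$, including the constant block, take a Lyapunov form that is positive on the unstable part and negative on the stable part. For large $|n|$ take $-|\cdot|^2$.

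The sum is a bounded quadratic form $q$ on $L^2$. It is positive definite on a $d$-dimensional subspace, and
$$q(\chi,\Lambda\chi)\ge\gamma q(\chi)+c_0\|\chi\|_1^2,\qquad|q(\chi,f)|\le C\|\chi\|_1\|f\|_{-1}.$$
By (6), the operator $D\mathcal F(U):H^1\to H^{-1}$ depends continuously on $U\in H^2$. So there is a closed $H^2$-ball $\mathcal B$ about $U_*$ in which the difference $\chi$ of any two solutions satisfies $\frac d{d\tau}q(\chi)\ge2\gamma q(\chi)$. As $q(\chi)$ is bounded there,
$$q(U_1(N)-U_2(N))\le0\quad\text{if }U_1(\tau),U_2(\tau)\in\mathcal B\text{ for all }\tau\ge N.\tag{14}$$

**Step 2: dense range.** Along a smooth solution on $[0,N]$, the linearized equation is
$$\chi_\tau=(a\chi_x)_x+\mathcal P\chi .$$
After integrating by parts under $\langle\cdot\rangle$ and $\partial^{-1}$, the operator $\mathcal P$ is a first-order differential operator with smooth coefficients plus an $L^2$-bounded operator. Hence $\mathcal P^*:H^1\to L^2$ is bounded.

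We claim that the values $\chi(N)$, for smooth $\chi(0)$, are dense in $L^2$. Suppose $\psi_N$ is orthogonal to all of them. Solve the adjoint equation
$$-\psi_\tau=(a\psi_x)_x+\mathcal P^*\psi,\qquad\psi(N)=\psi_N.$$
The $L^2$ pairing of $\psi$ and $\chi$ is constant, so $\psi(0)=0$.

The backward uniqueness theorem [LM] states that, for smooth $a>0$, a function satisfying $\|\psi_\tau+(a\psi_x)_x\|_0\le C\|\psi\|_1$ and $\psi(0)=0$ vanishes identically. Thus $\psi_N=0$, which proves the claim.

**Step 3: admissible variations.** Let $g\in\mathcal S_\Phi$ have profile $U$, and let $\chi_0$ be smooth. Impose the following linear conditions:

- if $\Phi\ne\pm I$, the single condition $D(\operatorname{tr}\mathcal H)\chi_0=0$;
- if $\Phi=\pm I$, the three conditions $D\mathcal H\,\chi_0=0$.

In both cases they say that $D\mathcal H\,\chi_0$ is tangent to the conjugacy class of $\mathcal H(U)$ in $SL(2,\mathbb R)$.

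Integrate (1) with profile $U+\varepsilon\chi_0$ and fixed $\beta$ to get metrics $g_\varepsilon$ on $\mathbb R^3$. By (4) and the tangency, we can choose $E_\varepsilon(0)$ so that $g_\varepsilon$ is equivariant for a matrix $\Phi_\varepsilon=\Phi+O(\varepsilon^2)$ and equals $g$ at $\varepsilon=0$. Then $\dot g=\partial_\varepsilon g_\varepsilon|_{\varepsilon=0}$ descends to $M_\Phi$. The curve $g+\varepsilon\dot g$ lies in $\mathcal S_\Phi$, and its profile has derivative $\chi_0$.

**Step 4: conclusion.** Let $\mathcal C_N\subset\mathcal S_\Phi$ consist of the metrics whose profile exists for all $\tau\geq0$ and lies in $\mathcal B$ for $\tau\ge N$. By Lemma 1, it is relatively closed in the open set of data whose solution reaches $\tau=N$.

Suppose $g$ is an interior point of $\mathcal C_N$. Differentiating (14) along the curves of Step 3 gives $q(\chi(N))\le0$ for every admissible $\chi_0$.

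By Step 2, however, there is a $d$-dimensional space of smooth $\chi_0$ on which $q(\chi(N))$ is positive definite. Since $d$ exceeds the number of conditions in Step 3, this space contains a nonzero admissible vector. This is a contradiction.

So each $\mathcal C_N$ is nowhere dense. The set $\mathcal A_\Phi$ lies in the countable union of these sets over $N\in\mathbb N$ and $U_*$. ∎

## 5. Large data: proof of Theorem B

Write $g=ds^2+f_1^2dy_1^2+f_2^2dy_2^2$, with $\lambda=(f_1)_s/f_1$ and $\mu=-(f_2)_s/f_2$. The class $\mathcal D_\Phi$ is given by $w=0$, which is preserved by (5). In this class
$$\oint\lambda\,ds=\oint\mu\,ds=\ell=c.$$
Equations (2) and (3) become $(f_i)_t=K(f_i)_{ss}$ and
$$\begin{aligned}
\lambda_t&=K\lambda_{ss}+\mu\lambda_s^2+K(3\lambda+\mu)\lambda_s+K^2\lambda,\\
\mu_t&=K\mu_{ss}+\lambda\mu_s^2-K(\lambda+3\mu)\mu_s+K^2\mu.
\end{aligned}\tag{15}$$

### A Harnack inequality

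The positive function $\phi=(f_1)_s$ satisfies $\phi(x+1)=e^c\phi(x)$ and
$$\phi_t=K\phi_{ss}+(K_s+\lambda z_2)\phi_s .$$
(The maximum principle is applied to the analogous derivative in [MC].) Consider
$$\Omega(t)=\max_{x\le x'}\frac{\phi(x,t)}{\phi(x',t)}\ge1 .$$
The maximum is attained with $x\in[0,1]$ and $x'\in[x,x+1]$. If $\Omega>1$, then at any maximizing pair $x<x'$, the point $x$ is a local maximum of $\phi$, and $x'$ is a local minimum. So $\phi_t(x)\le0\le\phi_t(x')$. Hence $\Omega$ is nonincreasing.

Since $f_1$ is increasing, for $x\le x'\le x+1$ we get
$$\frac{\lambda(x)}{\lambda(x')}=\frac{\phi(x)}{\phi(x')}\,\frac{f_1(x')}{f_1(x)}\le\Omega(0)e^c .$$
Reflecting $x$ gives the same kind of bound for $\mu$. Also $\lambda=\mu$ somewhere, since their integrals agree. Therefore
$$C^{-1}\beta\le\lambda,\mu\le C\beta\qquad\text{on }M_\Phi\times[0,T).\tag{16}$$

### Proof of B(1)

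Use the gauge of §2, and let a prime denote $\partial_\xi$, where $\xi=cx$ and so $d\xi=b\,ds$. The gauge field in $t$-time is $-Kb^2(b'/b+2\eta)\partial_\xi$. For $p=\lambda^2$ and $r=\mu^2$, equations (15) become
$$p_t=Kb^2(p''+4p')+2p^2r,\qquad r_t=Kb^2(r''-4r')+2pr^2.\tag{17}$$
Let $\Pi_-=\min p\cdot\min r$ and $\Pi_+=\max p\cdot\max r$. Both are comparable to $\beta^4$ by (16). The maximum principle gives
$$\tfrac d{dt}\Pi_-\ge4\Pi_-^2,\qquad\tfrac d{dt}\Pi_+\le4\Pi_+^2.\tag{18}$$
In particular, $T<\infty$ and $\beta$ is bounded below.

For $t_0\ge T/2$, divide $p,r$ by $\beta(t_0)^2$ and use the time $\beta(t_0)^4(t-t_0)$. This preserves (17). By (16) and (18), the rescaled $p,r$ lie between two positive constants on a time interval $[-\delta,0]$. The constants and $\delta$ do not depend on $t_0$.

Each equation in (17) is then a uniformly parabolic linear equation with bounded coefficients. The Krylov–Safonov estimate gives Hölder bounds for $p$ and $r$. The coefficients are smooth functions of $(p,r)$, so Schauder estimates bound all derivatives (see [Li]). Thus **the profile is bounded in $C^\infty$**, with $|\eta|\le\eta_0<1$.

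By Lemma 1, $\tau\to\infty$. Since $(\log\Pi_-)_\tau\ge C^{-1}$, we get $\Pi_\pm\to\infty$. Integrating (18) now gives
$$\Pi_-\le\frac1{4(T-t)}\le\Pi_+ .$$
This proves the curvature assertions, and (G1) applies.

Finally,
$$(f_1f_2)_t=K(f_1f_2)_{ss}+2K^2f_1f_2,$$
so $\min f_1f_2$ is nondecreasing. The $\Phi$-invariant quadratic form $y_1y_2$ is a multiple of an integral form. It has no nonzero lattice zero, because the eigendirections of $\Phi$ are irrational. Every nonzero lattice vector therefore has squared length at least $2f_1f_2|y_1y_2|\ge C^{-1}$. After rescaling by $\beta^2$, these lengths tend to infinity and the base length stays comparable to $c$. So (G2) applies. ∎

### Proof of B(2)

We construct a monotone quantity, in the spirit of the entropy estimate for curve shortening [GH].

**Lemma 3.** For a smooth function $F(\lambda,\mu)$ on the positive quadrant, put $F^\sharp=\lambda F_\lambda+\mu F_\mu-F$. If $2KF_{\lambda\mu}+F^\sharp=0$, then
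$$\frac d{dt}\oint F\,ds=\oint\left[K^2F^\sharp-K(F_{\lambda\lambda}\lambda_s^2+F_{\mu\mu}\mu_s^2)\right]ds .$$

*Proof.* Use (15) and $(ds)_t=-z_1z_2\,ds$, and integrate the second derivatives by parts. Besides the stated terms, we get $-\oint(2KF_{\lambda\mu}+F^\sharp)\lambda_s\mu_s\,ds$ and the integral of the one-form
$$[K(3\lambda+\mu)F_\lambda-\mu^2F]\,d\lambda-[K(\lambda+3\mu)F_\mu-\lambda^2F]\,d\mu .$$
Its exterior derivative is $-2(\lambda+\mu)(2KF_{\lambda\mu}+F^\sharp)\,d\lambda\wedge d\mu=0$. So the form is exact on the quadrant, and both extra terms vanish. ∎

We use two such functions. The first is $F=(\lambda+\mu)/(2\lambda^2\mu^2)$. It has $F^\sharp=-4F=-2KF_{\lambda\mu}$ and $F_{\lambda\lambda},F_{\mu\mu}>0$. Its integral is $B=\oint K^{-2}d\xi$, and by Lemma 3 and (16),
$$B_t=-4c-\mathcal E,\qquad\mathcal E\ge C^{-1}\oint\left[(\lambda'/\lambda)^2+(\mu'/\mu)^2\right]d\xi.\tag{19}$$

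The second is $F=\frac12[(3\lambda-\mu)\log\lambda+(3\mu-\lambda)\log\mu]$. It has
$$F^\sharp=\lambda+\mu=-2KF_{\lambda\mu},\qquad F_{\lambda\lambda}=\frac{3\lambda+\mu}{2\lambda^2},\qquad F_{\mu\mu}=\frac{\lambda+3\mu}{2\mu^2}.$$
Its integral $S$ therefore satisfies
$$S_t=\oint\Big(2K^2-Kb^2\big[(2+\eta)(\lambda'/\lambda)^2+(2-\eta)(\mu'/\mu)^2\big]\Big)d\xi .$$
By Cauchy–Schwarz, the square bracket is at least $(1-\eta^2/4)(K'/K)^2$. Since $b^2(1-\eta^2/4)\ge K$, we obtain
$$S_t\le\oint(2K^2-K'^2)\,d\xi.\tag{20}$$

We also need a known sharp inequality on the circle of length $c$ (see [EHL]):
$$\oint\Big(K^2-\frac{c^2}{\pi^2}K'^2\Big)d\xi\le\frac{c^2}{B}.\tag{21}$$
To recall the proof, let $\theta'=\pi K^{-2}/B$. Then $Ke^{i\theta}$ is antiperiodic, so Wirtinger's inequality gives $\oint K'^2+\pi^2/B\ge(\pi/c)^2\oint K^2$.

Since $2\cosh(\pi/\sqrt2)=9.3\ldots$, the hypothesis $|\operatorname{tr}\Phi|\le9$ gives $c^2/\pi^2<1/2$. Set
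$$\mathcal Q=\frac{2S}c+\log B.$$
By (19)–(21),
$$\mathcal Q_t\le\frac4c\oint\Big(K^2-\tfrac12K'^2\Big)d\xi-\frac{4c}B-\frac{\mathcal E}B\le-\frac{\mathcal E}B .$$

The quantity $\mathcal Q$ is scale invariant, so it is bounded by (16). Since $dt/B\asymp d\tau$, it follows that $\int^\infty\mathcal E\,d\tau<\infty$. The profile is bounded in $C^\infty$, so $U(\tau_i)\to(0,0,c)$ smoothly along some sequence. The local stability proved in §3 now gives $g_0\in\mathcal A_\Phi$. ∎

### Proof of B(3)

Apply §4 within the invariant subspace $k=0$, $\ell=c$. By (9), the unstable dimension there is at least two. Every variation of $(v,\eta)$ is admissible, because $\mathcal H=\operatorname{diag}(e^c,e^{-c})$ throughout this subspace. So $\mathcal A_\Phi\cap\mathcal D_\Phi$ is meagre in $\mathcal D_\Phi$.

If $g_0\notin\mathcal A_\Phi$, compactness gives a blow-up limit in which $\lambda,\mu$ are positive, periodic and not both constant. If this limit were locally homogeneous, its continuous principal curvatures $-z_1,-z_2$ would be constant. Evaluating $z_1=\lambda_s+\lambda^2$ at the maximum and minimum of $\lambda$ would then force $\lambda$ to be constant, and likewise $\mu$. This is a contradiction. ∎

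## 6. Homogeneous solutions: proof of Theorem C

A simply connected homogeneous three-manifold is $S^2\times\mathbb R$ or a Lie group with a left-invariant metric [MP]. For $S^2\times\mathbb R$ and the space forms, $h$ is a constant multiple of $g$, so these are solitons.

We use one necessary condition. On a homogeneous space, the eigenvalues of the Ricci and curvature operators are constant functions, so the variation $L_Xg$ leaves them unchanged to first order. At a soliton, therefore,
$$\text{every such eigenvalue }\nu\text{ satisfies }\nu_t=-\alpha\nu.\tag{22}$$
This requires no assumption on $X$.

### Unimodular groups

Take a Milnor frame, with $[e_j,e_k]=n_ie_i$ cyclically, and put $m_i=(n_j+n_k-n_i)/2$. By [Mi],
$$\mathrm{Ric}_i=2m_jm_k,\qquad K_i=m_im_j+m_im_k-m_jm_k.$$
The flow is $\dot n_i=(h_j+h_k-h_i)n_i$. Suppose the metric is a soliton.

If at least two of the $m_i$ vanish, the metric is flat.

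If only $m_3$ vanishes, then $h_3=-h_1=-h_2=(m_1m_2)^2$, so $\dot m_3=2(m_1m_2)^2n_3$. Applying (22) to $\mathrm{Ric}_1=0$ gives $\dot m_3=0$. Hence $n_3=0$ and $n_1=-n_2$. This is the Sol soliton.

If no $m_i$ vanishes, (22) shows that the $m_i$ have a common logarithmic derivative, and hence so do the nonzero $n_i$. Thus $h_i=h_j$ whenever $n_in_j\ne0$. There are three cases.

- **All $n_i\ne0$.** Then $h_1=h_2=h_3$. The common value is nonzero, since otherwise two $K_i$, and hence a Ricci eigenvalue, would vanish. So the $K_i$ are equal, the $m_i$ are equal, and the metric is a round sphere.
- **$n_3=0\ne n_1n_2$.** Then $m_2=-m_1$ and $h_1-h_2=2K_3m_3(m_2-m_1)=-4m_1^3m_3\ne0$, a contradiction.
- **Exactly one $n_i\ne0$.** This is Nil.

In particular, $\widetilde{SL}(2,\mathbb R)$ does not occur.

### The metrics $g_A$

We may assume $b>0$, since $b=0$ gives constant curvature. The derivation of (3) used only $b\neq0$. With $\sigma=(\lambda-\mu)/2$ it gives
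$$\sigma_t=\sigma\det Z,\qquad b_t=b(\det Z-4Kw^2),\qquad w_t=w(\det Z-4Kb^2),\tag{23}$$
where $K=b^2-\sigma^2$ and $\det Z=K^2-4b^2w^2$.

For Nil and for families (ii) and (iii), the matrix $A$ evolves by scaling. Then $g(t)$ differs from $g(0)$ by scaling and a linear change of coordinates, so these metrics are solitons.

For $\sigma\ne0$, put $P=b^2/\sigma^2$ and $Q=w^2/\sigma^2$. Then $D=1-P+Q$, and
$$P_t=Q_t=8\sigma^4PQ(1-P),\qquad(\sigma^{-4})_t=16PQ-4(P-1)^2.\tag{24}$$
By (22), the ratio $K/\operatorname{tr}Z=(P-1)/(2P+2)$ is stationary at a soliton. So $Q=0$ or $P=1$. These are families (ii) and (iii), up to reversing $s$ and relabelling the frame. This completes the classification.

### The table

Now suppose $PQ(1-P)\ne0$. Except in the last case below, use the time $d\tau=\sigma^4dt$. Then (24) is a scalar autonomous equation for $P$ on the interval $P>\max(0,1-D)$. All signs in (23) and (24) reverse for $+$XCF.

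- **$-$XCF, $D>0$.** Here $(P,Q)\to(1,D)$ and $(\sigma^{-4})_t\to16D$. The solution is Type III.
- **$-$XCF, $D<0$.** Here $(P,Q)\to(1-D,0)$ and $(\sigma^{-4})_t\to-4D^2$. The solution is Type I.
- **$-$XCF, $D=0$.** Here $P=1+Q$ and $Q\sim1/(8\tau)$. The derivative $(\log(\sigma^2/Q))_\tau=2Q^2$ is integrable. So $Q_t\asymp-Q^4$ and $\sigma^2\asymp t^{-1/3}$, which is Type IIb. The limit $(P,Q)=(1,0)$ is $\mathbb H^2\times\mathbb R$.
- **$+$XCF, $P<1$.** Here $P\to P_\infty=\max(0,1-D)$ and $(\sigma^{-4})_t\to4(1-P_\infty)^2>0$. The solution is Type III.
- **$+$XCF, $P>1$.** With $d\tau=b^4dt$ we have $P_\tau=8Q(P-1)/P$. So $P\to\infty$ and $Q/P\to1$ as $\tau\to\infty$. Thus $A/b$ tends to a nonzero nilpotent matrix, and $(b^{-4})_t\to-28$. The solution is Type I.

In each case the normalized matrix $A$ converges, so (G1) gives the stated smooth limit. ∎
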